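\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\per}[1]{\operatorname{Per}(#1)}
\newcommand{\stab}[1]{\operatorname{Stab}(#1)}
\newcommand{\post}[2]{\operatorname{Post}^*_{#1}(#2)}
\newcommand{\pre}[2]{\operatorname{Pre}^*_{#1}(#2)}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\Cbad}{\vec C_{\mathrm{bad}}}

\title{A Short Construction of\\ Periodic Semilinear Inductive Invariants for VAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

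\begin{document}
\maketitle

\begin{abstract}
Leroux showed that when a Vector Addition System (VAS) cannot reach a semilinear set, some semilinear inductive invariant certifies it. Bizi\`ere, Leroux and Sutre recently proved that the invariant can be chosen periodic if the reachability set is periodic. To do so, they designed a new construction of invariants on top of the theory of almost semilinear sets.

We give a shorter proof that does not assume this theory. Periodicity is obtained after the fact: the translations that map a suitable ordinary invariant into itself form a periodic invariant. The ordinary invariant is in turn built from scratch, with Parikh's theorem replacing the usual analysis of cones. The only other imported results are the lemmas of Dickson and Higman and the equivalence between semilinear and Presburger sets.
\end{abstract}

\section{Introduction}

A Vector Addition System (VAS) updates a tuple of non-negative counters by adding vectors drawn from a fixed finite set. Mayr and Kosaraju~\cite{Mayr,Kosaraju} proved that one can decide whether such a system leads from one configuration to another, by means of what is now called the KLM decomposition. Leroux~\cite{Ler10} later found that negative answers have simple certificates: a semilinear set that contains the source, is closed under the actions, and misses the target. He then reproved this without the KLM decomposition~\cite{Ler11,Ler12}. Those proofs first show that reachability sets are \emph{almost semilinear}, a property of certain cones attached to them, and then grow the invariant back and forth from the source and the target.

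\medskip

Bizi\`ere, Leroux and Sutre~\cite{BLS} studied \emph{periodic} VAS, whose reachability set contains zero and is closed under addition. Their main theorem says that the certificate can then be taken periodic too. Since the back-and-forth construction may lose periodicity, they replace it by a forward-only construction that maintains periodicity at every step. Their proof imports almost semilinearity, the finite generation of linearizations, and the amalgamation of runs. It adds results on space-dimension, interior vectors and almost-full relations, and combines them in an extraction argument on infinite sequences of runs. The same authors have since obtained semilinear invariants for branching VAS~\cite{BLSbranching}. This gives another route to periodic invariants, as closure under addition is a branching rule, but it requires further machinery (attractors, abstract graphs and face stripping).

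\medskip

\noindent\textbf{Our contributions}
\begin{itemize}
\item[(i)] We show that periodicity need not be maintained during the construction. If $\vec J$ is an invariant that contains zero and is closed under adding initial configurations, then $\{\vec x\mid \vec x+\vec J\subseteq\vec J\}$ is a periodic invariant inside $\vec J$. This reduces the main theorem of~\cite{BLS} (Theorem~\ref{thm:main} below) to the case of plain VAS in less than a page.
\item[(ii)] We prove the plain case in full as well, so that no result about VAS is assumed. This takes four lemmas, in which cones, topological closures, linearizations and interior vectors do not appear.
\item[(iii)] As a by-product of the idea in (i), we prove the conjecture on diagonal and transitive over-approximations that ends the full version of~\cite{BLS} (Corollary~\ref{cor:rel}).
\end{itemize}

Part (ii) is a streamlining of Leroux's proof and owes much to it. Transformer relations, the finiteness argument that opens the proof of Lemma~\ref{lem:transformer}, and the back-and-forth induction on dimension come from~\cite{Ler11,Ler12}; see also~\cite{LS15}. The order on runs is due to Jan\v{c}ar~\cite{Jancar} and Leroux~\cite{Ler11}. Our asymptotic inclusion is a variant of the pseudo-linear sets of~\cite{Ler10} and of the asymptotic overapproximations of Guttenberg, Czerwi\'nski and Lasota~\cite{GCL}, which those papers obtain from KLM decompositions. The saving comes from approximating by periodic sets that are semilinear but need not be finitely generated, since such a set can be read directly from a finite automaton. The set in (i) is the residual of $\vec J$ by itself, a standard construction in language theory~\cite{Conway} that we have not seen applied to VAS invariants.

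\section{Example}

The two examples below show how periodicity is recovered and which precaution is needed. For $\vec J\subseteq\setN^d$, we call \emph{stabilizer} of $\vec J$ the set
\[
  \stab{\vec J}\coloneqq\{\vec x\in\setN^d\mid \vec x+\vec J\subseteq \vec J\}.
\]

\begin{example}
Take the actions $\{5,6\}$, the initial configuration $0$ and the target $14$. It is shown in~\cite{BLS} that the back-and-forth construction returns $\vec J=\setN\setminus\{1,2,3,4,8,9,14\}$, which is not periodic. The only sum of two elements of $\vec J$ that falls outside $\vec J$ is $7+7$. So $\stab{\vec J}=\vec J\setminus\{7\}$, and this is a periodic inductive invariant.
\end{example}

\begin{example}\label{ex:lost}
Take no action, the initial set $2\setN$ and the target $3$. Then $\vec J=\setN\setminus\{3\}$ is an inductive invariant, but $\stab{\vec J}=\setN\setminus\{1,2,3\}$ has lost the initial configuration $2$. We will prevent this by letting the system add an initial configuration at any time.
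\end{example}

\section{Preliminaries}

This section fixes notation, mostly that of~\cite{BLS}, and states the classical results that we use. Sums and differences of sets of vectors are taken element-wise, and $\leq$ compares vectors component by component.

\subsection{Periodic Sets and Semilinear Sets}

A set $\vec P\subseteq\setN^d$ is \emph{periodic} if $\vec 0\in\vec P$ and $\vec P+\vec P\subseteq\vec P$. The least periodic set containing $\vec G$ is written $\per{\vec G}$. A set is \emph{linear} if it equals $\vec b+\per{\vec G}$ with $\vec b\in\setN^d$ and $\vec G\subseteq\setN^d$ finite, and \emph{semilinear} if it is a finite, possibly empty, union of linear sets. The \emph{rank} of a linear set $\vec D=\vec b+\per{\vec G}$ is the dimension of the subspace of $\setQ^d$ spanned by $\vec D-\vec D$, or equivalently by $\vec G$.

By the theorem of Ginsburg and Spanier~\cite{GS}, the semilinear sets are exactly the sets that are first-order definable in $(\setN,+)$. We use the resulting closure properties freely. By Parikh's theorem~\cite{Parikh}, the letter-count vectors of the words accepted by a finite automaton form a semilinear set.

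\subsection{Well-Quasi-Orders}

A quasi-order $\preceq$ on a set $X$ is a \emph{well-quasi-order} (wqo) if each infinite sequence in $X$ has two terms $x_i\preceq x_j$ with $i<j$. In that case, $X$ has a finite subset $B$ such that every element of $X$ is above an element of $B$. Finite products of wqos, such as $(\setN^d,\leq)$, are wqos (Dickson's lemma). Words over a wqo form a wqo under \emph{embedding}, where $x_1\ldots x_k$ embeds in $y_1\ldots y_\ell$ if there are $i_1<\cdots<i_k$ with $x_j\preceq y_{i_j}$ for all $j$ (Higman's lemma~\cite{Higman}).

We write $\vec x\leq_{\vec G}\vec y$ if $\vec y-\vec x\in\per{\vec G}$. This is a wqo on the linear set $\vec b+\per{\vec G}$, by Dickson's lemma applied to the coefficients of the vectors of $\vec G$.

\subsection{Vector Addition Systems}

A \emph{$d$-VAS} is a finite set $\vec A\subseteq\setZ^d$ of \emph{actions}. A \emph{run} from $\vec c_0$ to $\vec c_k$ is a sequence $\vec c_0\ldots\vec c_k$ of \emph{configurations}, that is, of vectors of $\setN^d$, such that each $\vec a_j\coloneqq\vec c_j-\vec c_{j-1}$ is an action. Its \emph{label} is the word $\vec a_1\ldots\vec a_k$. We write $\vec x\reach\vec y$ if there is a run from $\vec x$ to $\vec y$. This relation is \emph{monotone}: $\vec x\reach\vec y$ implies $\vec x+\vec v\reach\vec y+\vec v$ for all $\vec v\in\setN^d$. We let $\post{\vec A}{\vec S}$ be the set of configurations reachable from $\vec S$, and $\pre{\vec A}{\vec T}$ the set of those that can reach $\vec T$. Reading runs backwards gives $\pre{\vec A}{\vec T}=\post{-\vec A}{\vec T}$.

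A pair $(\vec A,\vec C_0)$ with $\vec C_0\subseteq\setN^d$ semilinear is also called a VAS, and $\post{\vec A}{\vec C_0}$ is its \emph{reachability set}. An \emph{inductive invariant} of $(\vec A,\vec C_0)$ is a set $\vec I\subseteq\setN^d$ that contains $\vec C_0$ and $(\vec I+\vec A)\cap\setN^d$. Such a set contains the reachability set.

The following theorem is due to Leroux~\cite{Ler10,Ler11,Ler12}. We prove it in Sections~\ref{sec:geometry} and~\ref{sec:invariants}, which do not depend on Section~\ref{sec:periodic}.

\begin{theorem}\label{thm:plain}
If the reachability set of a VAS $(\vec A,\vec C_0)$ is disjoint from a semilinear set $\Cbad$, then so is some semilinear inductive invariant of $(\vec A,\vec C_0)$.
\end{theorem}

\section{Periodic VAS}\label{sec:periodic}

Following~\cite{BLS}, we call $(\vec A,\vec C_0)$ \emph{periodic} when $\post{\vec A}{\vec C_0}$ is a periodic set. In this section we derive the main theorem from Theorem~\ref{thm:plain}.

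\subsection{Stabilizers}

\begin{lemma}\label{lem:stab}
Let $\vec J$ be a semilinear inductive invariant of $(\vec A,\{\vec 0\})$ such that $\vec C_0+\vec J\subseteq\vec J$. Then $\stab{\vec J}$ is a periodic semilinear inductive invariant of $(\vec A,\vec C_0)$, and it is included in $\vec J$.
\end{lemma}
\begin{proof}
The set $\stab{\vec J}$ is first-order definable from $\vec J$, hence semilinear. It contains $\vec 0$ and $\vec C_0$, and it is included in $\vec J$ because $\vec 0\in\vec J$. For $\vec x,\vec y\in\stab{\vec J}$ we have $\vec x+\vec y+\vec J\subseteq\vec x+\vec J\subseteq\vec J$, so it is periodic. Finally, if $\vec x\in\stab{\vec J}$ and $\vec a\in\vec A$ satisfy $\vec x+\vec a\in\setN^d$, then $\vec x+\vec a+\vec J\subseteq(\vec a+\vec J)\cap\setN^d\subseteq\vec J$.
\end{proof}

\subsection{From Periodic VAS to Plain VAS}

Example~\ref{ex:lost} shows that the hypothesis $\vec C_0+\vec J\subseteq\vec J$ has to be enforced. When $\vec C_0$ is finite, we can simply treat its elements as additional actions. In general, a few extra counters achieve the same effect.

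\begin{lemma}\label{lem:gadget}
For every periodic $d$-VAS $(\vec A,\vec C_0)$, there are $m\in\setN$ and a $(d+m)$-VAS $\vec A'\supseteq\vec A\times\{\vec 0\}$ in which:
\begin{itemize}
\item[(a)] for each $\vec c\in\vec C_0$, every configuration $(\vec x,\vec h)$ can reach some configuration $(\vec x+\vec c,\vec h')$;
\item[(b)] if $(\vec 0,\vec 0)$ can reach $(\vec x,\vec h)$, then $\vec x\in\post{\vec A}{\vec C_0}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\vec C_0=\bigcup_{i=1}^k(\vec b_i+\per{\vec G_i})$, put $m\coloneqq 2k$, and let $\vec e_1,\vec f_1,\ldots,\vec e_k,\vec f_k$ be the unit vectors of $\setN^m$. The VAS $\vec A'$ consists of the \emph{old} actions $\vec A\times\{\vec 0\}$ and the \emph{new} actions
\[
  (\vec b_i,\vec e_i),\qquad (\vec g,\vec f_i-\vec e_i),\qquad (\vec 0,\vec e_i-\vec f_i)
  \qquad\text{for } 1\leq i\leq k \text{ and } \vec g\in\vec G_i.
\]
For (a), use $(\vec b_i,\vec e_i)$ once and then alternate between the other two kinds of new actions.

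For (b), take a run from $(\vec 0,\vec 0)$ to $(\vec x,\vec h)$, and let $\vec s$ be the total added by its new actions to the first $d$ counters. An action $(\vec g,\vec f_i-\vec e_i)$ cannot occur unless $(\vec b_i,\vec e_i)$ has occurred. Hence $\vec s\in\per{\vec C_0}$, and $\vec s\in\post{\vec A}{\vec C_0}$ by periodicity. New actions never decrease the first $d$ counters, so these counters stay non-negative if all of $\vec s$ is supplied at the start. The old actions, in their original order, thus give a run of $\vec A$ from $\vec s$ to $\vec x$.
\end{proof}

\subsection{Periodic Semilinear Inductive Invariants}

We now obtain the main theorem of~\cite{BLS}.

\begin{theorem}\label{thm:main}
Let $(\vec A,\vec C_0)$ be a periodic VAS and let $\Cbad$ be semilinear. Then $\post{\vec A}{\vec C_0}$ is disjoint from $\Cbad$ if, and only if, some periodic semilinear inductive invariant of $(\vec A,\vec C_0)$ is disjoint from $\Cbad$.
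\end{theorem}
\begin{proof}
The ``if'' direction holds because inductive invariants contain the reachability set. For the converse, take $\vec A'$ from Lemma~\ref{lem:gadget}. By (b) and Theorem~\ref{thm:plain}, the VAS $(\vec A',\{(\vec 0,\vec 0)\})$ has a semilinear inductive invariant disjoint from $\Cbad\times\setN^m$. Its projection $\vec J$ on the first $d$ counters is semilinear and disjoint from $\Cbad$. Moreover, $\vec J$ is an inductive invariant of $(\vec A,\{\vec 0\})$ since $\vec A'\supseteq\vec A\times\{\vec 0\}$, and $\vec C_0+\vec J\subseteq\vec J$ by (a). By Lemma~\ref{lem:stab}, $\stab{\vec J}$ is the required invariant.
\end{proof}

\section{Geometry of VAS Reachability Sets}\label{sec:geometry}

It remains to prove Theorem~\ref{thm:plain}. In this section we cover reachability sets by semilinear sets, tightly enough that the covers of two disjoint sets overlap only in smaller rank. We fix a $d$-VAS $\vec A$.

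\subsection{Asymptotic Inclusion}

A set $\vec L\subseteq\setN^d$ is \emph{asymptotically included} in a set $\vec X$ if there are $\vec b\in\setN^d$, a semilinear periodic set $\vec Q$ and a vector $\vec p\in\vec Q$ such that $\vec L=\vec b+\vec Q$ and
\[
  \text{for all } \vec y\in\vec L \text{ and } \vec x\in\vec p+\vec Q,\qquad
  \vec y+n\vec x\in\vec X \text{ for all large } n\in\setN.
\]
The threshold for $n$ may depend on $\vec x$ and $\vec y$. Such a set $\vec L$ is semilinear, and it is asymptotically included in every superset of $\vec X$.

\begin{example}
The set $\setN^2$ is asymptotically included in $\{(i,j)\mid j\leq 2^i\}$, with $\vec p=(1,0)$.
\end{example}

\begin{lemma}\label{lem:rank}
Let $\vec L$ and $\vec L'$ be subsets of a linear set $\vec D$ that are asymptotically included in disjoint sets $\vec X$ and $\vec X'$, respectively. Then every linear subset of $\vec L\cap\vec L'$ has strictly smaller rank than $\vec D$.
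\end{lemma}
\begin{proof}
Suppose that a linear set $\vec y+\per{\vec G}\subseteq\vec L\cap\vec L'$ has the rank of $\vec D$, so that $\vec G$ spans the same space as $\vec D-\vec D$. Put $\vec w\coloneqq\sum_{\vec g\in\vec G}\vec g$, and take $\vec b,\vec Q,\vec p$ for $\vec L$ as in the definition. The vector $\vec r\coloneqq\vec p+(\vec y-\vec b)$ lies in $\vec Q\subseteq\vec D-\vec D$. So, for some integer $m\geq1$, the vector $m\vec r$ is an integer combination of $\vec G$. For all large $k\in\setN$ we then have $k\vec w-m\vec r\in\per{\vec G}$, and therefore
\[
  k\vec w\;\in\; m\vec r+\per{\vec G}
  \;=\;\vec p+(m-1)\vec r+\bigl(\vec y+\per{\vec G}-\vec b\bigr)
  \;\subseteq\;\vec p+\vec Q.
\]
The same reasoning applies to $\vec L'$. Fix $k$ large enough for both. Then $\vec y+nk\vec w\in\vec X\cap\vec X'$ for all large $n$, a contradiction.
\end{proof}

\subsection{Transformer Relations}

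The \emph{transformer relation} of a configuration $\vec c$ is the set
\[
  \vec R_{\vec c}\coloneqq\{(\vec u,\vec v)\in\setN^d\times\setN^d\mid\vec c+\vec u\reach\vec c+\vec v\}.
\]
It is periodic: it contains $(\vec 0,\vec 0)$, and for two of its pairs $(\vec u,\vec v)$ and $(\vec u',\vec v')$, monotonicity gives $\vec c+\vec u+\vec u'\reach\vec c+\vec v+\vec u'\reach\vec c+\vec v+\vec v'$.

The next lemma approximates any periodic subset of $\vec R_{\vec c}$. The idea is that some counters can be pumped up, after which their non-negativity no longer matters, while the others fit in a finite automaton.

\begin{lemma}\label{lem:transformer}
For every periodic set $\vec P\subseteq\vec R_{\vec c}$, there are a semilinear periodic set $\vec Q\supseteq\vec P$ and a pair $\vec p\in\vec P$ such that, for all $\vec y\in\vec Q$ and $\vec x\in\vec p+\vec Q$, we have $\vec y+n\vec x\in\vec R_{\vec c}$ for all large $n$.
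\end{lemma}
\begin{proof}
Let $\vec W$ be the set of configurations $\vec q$ such that $\vec c+\vec u\reach\vec q\reach\vec c+\vec v$ for some $(\vec u,\vec v)\in\vec P$, called a \emph{witness} of $\vec q$. Let $\vec Z\coloneqq\{\vec z\in\setN^d\mid\vec c+\vec z\in\vec W\}$. This set contains both components of every pair in $\vec P$, and it is periodic because $\vec P$ and $\vec R_{\vec c}$ are. Call a counter \emph{pumpable} if some vector of $\vec Z$ is positive on it. By summing such vectors, we get one $\vec z\in\vec Z$ that is positive on all pumpable counters. Let $\vec p=(\vec u_0,\vec v_0)$ be a witness of $\vec c+\vec z$. We write $\bar{\vec q}$ for the restriction of a vector $\vec q$ to the non-pumpable counters.

\smallskip
\emph{The set $\bar{\vec W}\coloneqq\{\bar{\vec q}\mid\vec q\in\vec W\}$ is finite.}
Otherwise, Dickson's lemma gives $\vec q$ and $\vec q+\vec r$ in $\vec W$ with $\vec r\in\setN^d$ and $\bar{\vec r}\neq\vec 0$. Let $(\vec u,\vec v)$ and $(\vec u',\vec v')$ be their respective witnesses. By monotonicity,
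\[
  \vec c+\vec u'+\vec u
  \;\reach\;\vec q+\vec r+\vec u
  \;\reach\;\vec c+\vec v+\vec r+\vec u
  \;\reach\;\vec q+\vec r+\vec v
  \;\reach\;\vec c+\vec v'+\vec v.
\]
As $(\vec u'+\vec u,\vec v'+\vec v)\in\vec P$, the middle configuration shows that $\vec v+\vec r+\vec u\in\vec Z$. This vector is positive on a non-pumpable counter, a contradiction.

\smallskip
\emph{Definition of $\vec Q$.}
Consider the finite automaton over the alphabet $\vec A$ with state set $\bar{\vec W}$, with $\bar{\vec c}$ as initial and only final state, and with an $\vec a$-transition from $\vec s$ to $\vec s+\bar{\vec a}$ whenever both are states. Let $\vec Q$ be the set of pairs $(\vec u,\vec v)\in\setN^d\times\setN^d$ such that $\vec v-\vec u$ is the sum of the letters of an accepted word. It is semilinear by Parikh's theorem. It is periodic because the empty word is accepted and accepted words can be concatenated. It contains each $(\vec u,\vec v)\in\vec P$, because a run from $\vec c+\vec u$ to $\vec c+\vec v$ stays in $\vec W$ and $\bar{\vec u}=\bar{\vec v}=\vec 0$.

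\smallskip
\emph{Pumping.}
Each accepted word labels a run from $\vec c+n\vec z$ for all large $n$. Indeed, the non-pumpable counters follow the states of the automaton, which are non-negative, and the other counters start at $n$ or more. By monotonicity, each pair of $\vec Q$ therefore belongs to $\vec R_{\vec c+n\vec z}$ for all large $n$.

Now let $\vec y\in\vec Q$ and $\vec x\in\vec p+\vec Q$. For all large $n$, the periodic set $\vec R_{\vec c+n\vec z}$ contains $\vec y$ and $\vec x-\vec p$, hence also $(\vec u,\vec v)\coloneqq\vec y+n(\vec x-\vec p)$. Since the periodic set $\vec R_{\vec c}$ contains $(\vec u_0,\vec z)$ and $(\vec z,\vec v_0)$, we get
\[
  \vec c+n\vec u_0+\vec u
  \;\reach\;\vec c+n\vec z+\vec u
  \;\reach\;\vec c+n\vec z+\vec v
  \;\reach\;\vec c+n\vec v_0+\vec v.
\]
In other words, $\vec y+n\vec x=n\vec p+(\vec u,\vec v)$ belongs to $\vec R_{\vec c}$.
\end{proof}

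\subsection{Covering Reachability Sets}

We now apply Lemma~\ref{lem:transformer} at each configuration of finitely many runs.

\begin{lemma}\label{lem:cover}
Let $\vec S\subseteq\setN^d$ be semilinear and $\vec D\subseteq\setN^d$ be linear. Then $\post{\vec A}{\vec S}\cap\vec D$ is covered by finitely many subsets of $\vec D$, each of which is asymptotically included in $\post{\vec A}{\vec S}$.
\end{lemma}
\begin{proof}
The linear components of $\vec S$ can be treated separately, so let $\vec S=\vec s+\per{\vec G}$ and $\vec D=\vec t+\per{\vec H}$ with $\vec G,\vec H$ finite. Encode a run $\vec c_0\ldots\vec c_k$ from $\vec S$ to $\vec D$ with label $\vec a_1\ldots\vec a_k$ by the triple
\[
  \bigl(\vec c_0,\ (\vec a_1,\vec c_1)\ldots(\vec a_k,\vec c_k),\ \vec c_k\bigr).
\]
Compare sources by $\leq_{\vec G}$, targets by $\leq_{\vec H}$, and words by embedding, where actions are compared by equality and configurations by $\leq$. By Dickson's and Higman's lemmas, this is a wqo on the runs from $\vec S$ to $\vec D$. So it suffices to fix one such run $\rho=\vec c_0\ldots\vec c_k$, and to cover the targets of all runs above $\rho$ by one set of the required kind.

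Let $\vec P$ be the periodic set of tuples $(\vec v_0,\ldots,\vec v_{k+1})$ of vectors of $\setN^d$ such that
\begin{equation}\label{eq:tuples}
  \vec v_0\in\per{\vec G},\qquad
  \vec v_{k+1}\in\per{\vec H},\qquad
  (\vec v_j,\vec v_{j+1})\in\vec R_{\vec c_j}\ \text{ for } 0\leq j\leq k.
\end{equation}
Let $\pi_j$ map a tuple to $(\vec v_j,\vec v_{j+1})$, and let $\lambda$ map it to $\vec v_{k+1}$. Each tuple of $\vec P$ yields a run
\[
  \vec c_0+\vec v_0\reach\vec c_0+\vec v_1
  \xrightarrow{\vec a_1}\vec c_1+\vec v_1\reach\vec c_1+\vec v_2
  \xrightarrow{\vec a_2}\cdots
  \xrightarrow{\vec a_k}\vec c_k+\vec v_k\reach\vec c_k+\vec v_{k+1},
\]
so $\vec c_k+\lambda(\vec P)\subseteq\post{\vec A}{\vec S}$. Conversely, every run above $\rho$ has this form, the steps $\vec a_1,\ldots,\vec a_k$ being those selected by the embedding. Its target thus lies in $\vec c_k+\lambda(\vec P)$.

For each $j$, Lemma~\ref{lem:transformer} applied to $\pi_j(\vec P)\subseteq\vec R_{\vec c_j}$ gives a set $\vec Q_j$ and a pair of the form $\pi_j(\vec p_j)$ with $\vec p_j\in\vec P$. Define $\vec Q$ by the conditions~\eqref{eq:tuples} with $\vec Q_j$ in place of $\vec R_{\vec c_j}$. This set is semilinear and periodic, and it contains $\vec P$. Put $\vec p\coloneqq\vec p_0+\cdots+\vec p_k$, and let $\vec y\in\vec Q$ and $\vec x\in\vec p+\vec Q$. For each $j$ we have $\pi_j(\vec y)\in\vec Q_j$ and $\pi_j(\vec x)\in\pi_j(\vec p_j)+\vec Q_j$, so $\pi_j(\vec y+n\vec x)\in\vec R_{\vec c_j}$ for all large $n$. Hence $\vec y+n\vec x\in\vec P$ for all large $n$.

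Applying $\lambda$, we see that $\vec L\coloneqq\vec c_k+\lambda(\vec Q)$ is asymptotically included in $\vec c_k+\lambda(\vec P)$, and so in $\post{\vec A}{\vec S}$. Moreover $\vec c_k+\lambda(\vec P)\subseteq\vec L\subseteq\vec c_k+\per{\vec H}\subseteq\vec D$, as required.
\end{proof}

\section{Semilinear Inductive Invariants}\label{sec:invariants}

We finish with Leroux's back-and-forth argument, carried out on one linear set at a time. A \emph{separator} is a pair $(\vec S,\vec T)$ of semilinear subsets of $\setN^d$ with no run from $\vec S$ to $\vec T$. It \emph{extends} to $(\vec S',\vec T')$ if $\vec S\subseteq\vec S'$ and $\vec T\subseteq\vec T'$.

\begin{lemma}\label{lem:extend}
For every linear set $\vec D\subseteq\setN^d$, every separator $(\vec S,\vec T)$ extends to a separator $(\vec S',\vec T')$ such that $\vec D\subseteq\vec S'\cup\vec T'$.
\end{lemma}
\begin{proof}
We use strong induction on the rank of $\vec D$. Cover $\post{\vec A}{\vec S}\cap\vec D$ by sets $\vec L_i$ as in Lemma~\ref{lem:cover}, and put
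\[
  \vec T_1\coloneqq\vec T\cup\bigl(\vec D\setminus\textstyle\bigcup_i\vec L_i\bigr).
\]
No added configuration is reachable from $\vec S$, so $(\vec S,\vec T_1)$ is a separator. Next, cover $\pre{\vec A}{\vec T_1}\cap\vec D$ by sets $\vec L'_j$, using Lemma~\ref{lem:cover} for $-\vec A$, and put
\[
  \vec S_1\coloneqq\vec S\cup\bigl(\vec D\setminus\textstyle\bigcup_j\vec L'_j\bigr).
\]
No added configuration can reach $\vec T_1$, so $(\vec S_1,\vec T_1)$ is a separator.

The configurations of $\vec D$ outside $\vec S_1\cup\vec T_1$ lie in the semilinear set $\bigcup_{i,j}(\vec L_i\cap\vec L'_j)$. As $\post{\vec A}{\vec S}$ and $\pre{\vec A}{\vec T_1}$ are disjoint, Lemma~\ref{lem:rank} shows that this set is a finite union of linear sets of smaller rank than $\vec D$. (In particular, it is empty if $\vec D$ has rank $0$.) Starting from $(\vec S_1,\vec T_1)$, we apply the induction hypothesis to each of these linear sets in turn.
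\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Apply Lemma~\ref{lem:extend} to $\vec D=\setN^d$ and the separator $(\vec C_0,\Cbad)$. The sets $\vec S'\supseteq\vec C_0$ and $\vec T'\supseteq\Cbad$ partition $\setN^d$, and no step leads from $\vec S'$ to $\vec T'$. So $\vec S'$ is a semilinear inductive invariant disjoint from $\Cbad$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. A relational form of the stabilizer also settles the conjecture stated at the very end of the full version of~\cite{BLS}. A relation on $\setN^d$ is \emph{diagonal} if it is closed under adding $(\vec c,\vec c)$ for every $\vec c\in\setN^d$.

\begin{corollary}\label{cor:rel}
If a semilinear relation $\vec X$ contains the relation $\reach$ of a VAS $\vec A$, then some semilinear, diagonal and transitive relation $\vec I\subseteq\vec X$ contains it too.
\end{corollary}
\begin{proof}
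The relation $\reach$ is the reachability set of $(\{\vec 0\}\times\vec A,\{(\vec x,\vec x)\mid\vec x\in\setN^d\})$. By Theorem~\ref{thm:plain}, this VAS has a semilinear inductive invariant $\vec J\subseteq\vec X$. Let $\vec I$ be the set of pairs $(\vec x,\vec y)$ of configurations such that, for all $\vec z,\vec c\in\setN^d$,
\[
  (\vec z,\vec x+\vec c)\in\vec J\ \Longrightarrow\ (\vec z,\vec y+\vec c)\in\vec J.
\]
By the form of its definition, $\vec I$ is semilinear, diagonal and transitive. It contains $\reach$ because $\reach$ is monotone and $\vec J$ is inductive. Taking $\vec z=\vec x$ and $\vec c=\vec 0$ gives $\vec I\subseteq\vec J$.
\end{proof}

\section{Conclusion}

Periodic semilinear invariants need no construction of their own, since they are first-order definable from ordinary invariants of a slightly larger VAS. Ordinary invariants, in turn, follow from a pumping lemma, a well-quasi-order on runs and an induction on rank.

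Like that of~\cite{BLS}, our argument is an existence proof. An invariant can then be found by enumeration, because the required properties are expressible in Presburger arithmetic. Unlike that of~\cite{BLS}, it uses backward reachability, in Lemma~\ref{lem:extend}. It therefore reproves their theorem but not by a forward-only method, and we claim nothing about branching VAS. The reduction of Section~\ref{sec:periodic} can be combined with any construction of ordinary invariants, forward-only or not.

\end{document}
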